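\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbb P}\left(#1\right)}
\newcommand{\eps}{\varepsilon}

\title{The cost of path halving with unbalanced links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perform $m$ finds, intermixed with arbitrary links, in a union-find forest on $n$ vertices. In 1984 Tarjan and van Leeuwen determined the worst-case cost of path compression and path splitting for all $m$ and $n$, and that of path halving for $m\ge n$. For halving with $m<n$ they left a gap between $\Omega(n+m\ln n)$ and $O(n\ln m)$. We prove that the answer is $\Theta(n+m\ln n)$.

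We also show that one random bit per find breaks the logarithmic barrier shared by these three rules. If a fair coin decides which of the two alternating classes of pointers on the path is shortened, then the worst-case expected cost is $\Theta(n+m+\rho)$, where
\[\rho=\frac{m\ln n}{\ln (m/n+\ln n)},\]
and it is $(1+o(1))\rho$ whenever $\rho$ is the dominant term.

The proofs follow each vertex through the steps at which it is selected, and read its degree from one bit per selection. Addario-Berry and Eslava developed a similar description for Kingman's coalescent in order to study random recursive trees.
\end{abstract}

\section{Introduction}

Union-find forests \cite{GF64} maintain a partition of $[n]:=\{1,\ldots,n\}$. Each class is stored as a rooted tree, and initially all trees are singletons. A \emph{link} takes two trees and makes the root of one, the \emph{loser}, a child of the root of the other. A \emph{find} with \emph{target} $x$ follows the path $x=v_0,v_1,\ldots,v_k$ to the root, at cost $k+1$, and may shorten this path. For $1\le i\le k-1$, the \emph{move at $i$} makes $v_{i+1}$ the parent of $v_{i-1}$. There are three classical rules. \emph{Compression} attaches $v_0,\ldots,v_{k-1}$ to the root, \emph{splitting} performs all the moves, and \emph{halving} performs the moves at odd $i$.

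A \emph{program} is a sequence of links and $m\ge1$ finds, and its cost is the total cost of its finds. Links take constant time once the roots are known. Any finds that are made to locate these roots are counted in $m$.

If links are balanced by size or by rank, all three rules have inverse-Ackermann amortized cost \cite{T75,TvL84}. Goel, Khanna, Larkin and Tarjan \cite{GKLT14} proved the same, in expectation, when links follow a uniformly random order of the vertices; see \cite[Section 3]{JT20} for an overview. Our subject is what happens without such balancing. Under \emph{naive linking} the program dictates the loser of each link. Under \emph{coin-flip linking} a fair coin chooses it.

Fischer \cite{F72} showed that $n$ finds with naive linking and compression can cost $\Omega(n\ln n)$. The reference analysis is that of Tarjan and van Leeuwen \cite{TvL84}. For naive linking and $m\ge n$, they show that each of the three rules has worst-case cost
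\begin{equation}\label{eq:TvL}
\Theta\left(m+\frac{m\ln n}{\ln(1+m/n)}\right).
\end{equation}
For $m<n$ the rules behave differently: compression costs $\Theta(n+m\ln n)$, while splitting costs $\Theta(n\ln m)$. For halving they obtain only the bounds $\Omega(n+m\ln n)$ and $O(n\ln m)$, which differ by a factor of order $\ln n$ when $m=n/\ln n$. We know of no later improvement.

Our first result closes this gap; see Theorem~\ref{thm:few} and Corollary~\ref{cor:few}. The second concerns a variant of halving that, as far as we know, has not been analysed before. For $\eta\in\{0,1\}$, a find with \emph{parity} $\eta$ performs the moves at all $i\equiv\eta \pmod 2$. Ordinary halving always uses $\eta=1$. \emph{Random halving} tosses a new fair coin for $\eta$ at each find, after the target is given. It makes a single pass and stores nothing but parent pointers. Theorem~\ref{thm:random} shows that, for $m$ of order $n$, it improves on \eqref{eq:TvL} by a factor $\ln\ln n$, however the links are made.

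Our analysis has a parallel in the work of Addario-Berry and Eslava \cite{AE18} and Eslava \cite{E16}. They represent a random recursive tree as the outcome of Kingman's coalescent, which is a union-find forest with coin-flip linking and no finds. In their analysis every vertex has a \emph{selection set}, the steps that involve it, and every selection carries a fair coin. The degree of the vertex is its initial streak of heads and its depth is its number of tails. Thus a question about the whole tree becomes a question about one sequence of coins.

Halving admits a description of the same kind, in which a vertex is selected when a find passes through it. Two features are new. First, a head raises the degree by at most one and a tail \emph{lowers} it by one. With fair coins the degree is therefore dominated by a simple random walk, which survives $t$ steps with probability of order $t^{-1/2}$. This is the source of the gain in Theorem~\ref{thm:random}. Second, if we count only those children that lead to a target, then a tail at a vertex of degree one removes that vertex from play for good. This holds whether or not the bits are random, and it drives Theorem~\ref{thm:few}.

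We borrow from amortized analysis. Potentials built from logarithms of subtree weights are due to Sleator and Tarjan \cite{ST85}. The idea of confining such a potential to branching vertices, and supplementing it with unit credits on edges, comes from the analysis of pairing heaps by Iacono and Yagnatinsky \cite{IY16}.

\medskip\noindent{\bf Notation.}
We write $\ln$ for the natural logarithm, $\log$ for the logarithm in base $2$, and $x^+:=\max\{x,0\}$. The subtree of $v$ consists of $v$ and its descendants, and $\deg(v)$ is the number of children of $v$. The letter $C$ denotes absolute constants, whose value may change between occurrences.

\subsection{Statement of results}

The first theorem is deterministic. It shows that the additive cost of the vertices is linear, and that the logarithm depends only on the number of distinct targets.

\begin{theorem}\label{thm:few}
Consider a program on $n$ vertices with $m$ finds and $z$ distinct targets, executed with halving. For any choice of the losers of the links and of the parities of the finds, its cost is at most $C(n+m+m\ln z)$.
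\end{theorem}

\begin{corollary}\label{cor:few}
For $1\le m\le n$, the worst-case cost of ordinary halving with naive linking is $\Theta(n+m\ln n)$.
\end{corollary}

For the next theorem, fix either naive or coin-flip linking. Let $R(n,m)$ be the largest expected cost, under random halving, of a program with $n$ vertices and $m$ finds that is chosen in advance. For $n\ge3$ put
\[\rho(n,m):=\frac{m\ln n}{\ln(m/n+\ln n)}.\]

\begin{theorem}\label{thm:random}
For every $\eps>0$ there is $n_0$ such that, for all $n\ge n_0$ and $m\ge1$,
\[\max\{(1-\eps)\rho(n,m),\,n/2,\,m\}\le R(n,m)\le(1+\eps)\rho(n,m)+C(n+m).\]
The upper bound holds for every linking rule. If $m\ge n$, it also holds when each operation is chosen with knowledge of all earlier coin tosses.
\end{theorem}

In particular, for $m$ of order $n$, the worst-case expected amortized cost of a find is $(1+o(1))\ln n/\ln\ln n$.

\subsection{Paper overview}

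Section~\ref{sec:outline} states the three propositions behind the theorems and introduces selection sets. Section~\ref{sec:moves} treats arbitrary parities. Section~\ref{sec:upper} proves the upper bound for fair parities, and Section~\ref{sec:lower} proves the lower bound. The theorems and the corollary are deduced in Section~\ref{sec:main}.

\section{Outline for the proof of Theorems~\ref{thm:few} and~\ref{thm:random}}\label{sec:outline}

Throughout, $Z\subset[n]$ is a set of $z\le m$ vertices that is fixed before the execution and contains every target. Its elements are called \emph{marked}. For a program given in advance we may take the set of its targets. If $m\ge n$ we may always take $Z=[n]$.

About half of the vertices on a find path take a move, so Theorem~\ref{thm:few} reduces to the following count.

\begin{proposition}\label{prop:moves}
For any losers and any parities, the total number of moves is at most $C(n+m+m\ln z)$.
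\end{proposition}

The upper bound in Theorem~\ref{thm:random} comes from choosing $b$ in the next statement. The first term in the minimum gives the classical bound \eqref{eq:TvL}, and the second gives the improvement.

\begin{proposition}\label{prop:upper}
Let $n\ge3$ and $b\ge2$. Suppose that the targets lie in $Z$, but that operations and losers may otherwise depend arbitrarily on the past. The expected cost under random halving is at most
\[m\left(2+\frac{\ln n}{\ln b}\right)+2n+C\min\left\{nb\ln n,\ m\ln(2+n/m)\sqrt{b\ln n}\right\}.\]
\end{proposition}

For the lower bound we use a random program $\mathcal P(N,g)$ on $[N]$, which has $N$ stages. In stage $j\ge2$ it first links the tree on $[j-1]$ with the singleton $j$. Under naive linking, the old root is declared the loser. Then, in every stage $j\ge1$, it makes $g$ finds whose targets are independent and uniform in $[j]$.

\begin{proposition}\label{prop:lower}
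With naive or coin-flip linking, the expected cost of $\mathcal P(N,g)$ under random halving is at least
\[(1-o(1))\frac{gN\ln N}{\ln(g+\ln N)}\]
as $N\to\infty$, uniformly in $g\ge1$.
\end{proposition}

\subsection{Selection sets for path halving}\label{sec:selection}

The \emph{weight} $\mu(v)$ is the number of marked vertices in the current subtree of $v$. The vertex is \emph{live} if $\mu(v)>0$ and \emph{dead} otherwise. A tree is live if its root is. The \emph{live degree} of $v$ is
\[d(v):=\mathbf 1_{[v\in Z]}+\#\{\text{live children of }v\}.\]
Thus $v$ is live if and only if $d(v)\ge1$. We call $v$ \emph{branching} if $d(v)\ge2$. Every vertex on a find path is live, because the target is marked.

A find with path $v_0,\ldots,v_k$ \emph{selects} the vertices $v_1,\ldots,v_{k-1}$. The selection of $v_i$ is a \emph{tail} if the move at $i$ is performed, and a \emph{head} otherwise. Heads and tails alternate along the path. We write $\mu_i$ and $d_i$ for the values of $\mu(v_i)$ and $d(v_i)$ just before the find.

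\begin{lemma}\label{lem:step}
The subtree of a non-root vertex changes only when that vertex is selected. Moreover, a find has the following effects.
\begin{enumerate}
\item[(i)] At a tail, the weight of $v_i$ becomes $\mu_i-\mu_{i-1}$ and its live degree becomes $d_i-1$.
\item[(ii)] At a head, the weight of $v_i$ is unchanged. Its live degree becomes $d_i+1$ if $i\ge2$ and $d_{i-1}\ge2$, and is unchanged otherwise.
\item[(iii)] The weight of the root is unchanged, and its live degree grows by $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A link changes only the subtree of the new root. A find changes no parent inside the subtree of its target, or inside the subtree of a vertex off its path. This proves the first claim.

Perform the moves from the bottom up. The move at $i$ transfers the subtree of $v_{i-1}$ from $v_i$ to $v_{i+1}$, and only $v_i$ loses descendants. So $v_i$ loses one live child, and $v_{i+1}$ gains the live child $v_{i-1}$. The vertex $v_i$ is still a child of $v_{i+1}$, and it is still live exactly when $d_i\ge2$. Since moves never occur at consecutive indices, (i)--(iii) follow.
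\end{proof}

In particular, the weight of a non-root vertex never increases, and a dead non-root vertex stays dead. For a vertex $w$ that loses a link, let $d^*(w)$ be its live degree at that moment.

\begin{lemma}\label{lem:start}
We have $\sum_w(d^*(w)-1)^+\le2m$.
\end{lemma}

\begin{proof}
Initially $(d(w)-1)^+=0$ for all $w$. While $w$ is a root, this quantity increases only at a find in its tree or at a link between two live trees, and then by at most one. There are $m$ finds, and fewer than $z\le m$ links between live trees.
\end{proof}

Under random halving, the path of a find and the weights on it are determined before $\eta$ is tossed. So, from any stopping time on, the successive selections of a fixed vertex $w$ carry independent fair bits. The same is true of any subsequence of selections whose members are determined before their tosses. We extend each such sequence by independent fair bits after its last term. Let $S_t$ be the number of heads minus the number of tails among the first $t$ selections. If $w$ is not a root and has live degree $d$ at the stopping time, Lemma~\ref{lem:step} gives
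\begin{equation}\label{eq:walk}
d(w)\le d+S_t\qquad\text{after $t$ further selections.}
\end{equation}

Given $b\ge2$, call the selection of $v_i$ \emph{heavy} if $\mu_{i-1}>\mu_i/b$. A path has few selections that are not heavy, so the task is to count the heavy ones.

\begin{lemma}\label{lem:heavy}
Let $n\ge3$. Suppose that, at a stopping time, $w$ is not a root and has live degree $d\ge1$. Given the past, the expected number of later heavy selections of $w$ under random halving is at most
\[\min\left\{2(b\ln n+1),\ 14\,d\sqrt{b\ln n}\right\}.\]
\end{lemma}

When $m$ is much smaller than $n$, we cannot afford to apply this lemma to every vertex. An unmarked vertex $w$ with $d^*(w)=1$ is called \emph{fresh} from the moment it loses its link until its live degree first changes. At that point it either dies or becomes branching. In the second case we say that it \emph{wakes}.

\begin{lemma}\label{lem:wake}
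For any losers and any parities, at most $Cm\ln(2+n/m)$ vertices wake.
\end{lemma}

\section{Counting moves via live degrees}\label{sec:moves}

In this section we prove Proposition~\ref{prop:moves}. Call the move at $i$ \emph{regular} if all of the following hold:
\begin{itemize}
\item it is neither the first nor the last move of its find;
\item $d_i\ge2$ and $d_{i-2}\ge2$;
\item $\mu_{i-1}>\mu_{i+1}/2$.
\end{itemize}
Let $N_0$ be the total number of moves that are not regular. A move with $d_i=1$ kills $v_i$, so there are at most $n$ such moves, and at most $n$ moves directly follow one of them on a path. Weights along a path are non-decreasing and lie between $1$ and $z$. Hence at most $\log z$ moves of a find violate the last condition, and
\begin{equation}\label{eq:N0}
N_0\le2n+2m+m\log z.
\end{equation}

We divide the regular moves into four types, and write $N_j$ for the total number of type $j$:
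\begin{align*}
&\text{type 1:}\quad d_i\ge3; &&\text{type 3:}\quad d_i=2,\ d_{i+1}=1,\ d_{i-1}=1;\\
&\text{type 2:}\quad d_i=2,\ d_{i+1}\ge2; &&\text{type 4:}\quad d_i=2,\ d_{i+1}=1,\ d_{i-1}\ge2.
\end{align*}

Say that $v$ is \emph{flagged} if it is branching and has a child $c$ with $d(c)=1$ and $\mu(c)>\mu(v)/2$. We use three potentials, each of which is a sum over the live non-root vertices:
\[\Phi_1:=\sum_v(d(v)-1)\log\mu(v),\qquad
\Phi_2:=\sum_v\mathbf 1_{[v\text{ branching}]},\qquad
\Phi_3:=\sum_v\mathbf 1_{[v\text{ flagged}]}.\]
All three are non-negative and start at zero.

The term of $v$ depends only on the subtree of $v$. A link therefore changes a potential only by adding the term of the loser. In total, links add at most $n$ to each of $\Phi_2$ and $\Phi_3$, and at most $2m\log z$ to $\Phi_1$, by Lemma~\ref{lem:start}. In a find, every vertex whose term changes belongs to one of the disjoint pairs $\{v_i,v_{i+1}\}$, where $i$ ranges over the moves. We attribute to the move at $i$ the change in these two terms over the whole find. Note that $v_{i+1}$ is not the root when the move is regular.

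\medskip\noindent\emph{Moves of type 1.}
A move with $d_i=1$ leaves $\Phi_1$ unchanged. By Lemma~\ref{lem:step}, a move with $d_i\ge2$ changes $\Phi_1$ by at most
\[\log\frac{\mu_{i+1}}{\mu_i}-(d_i-2)\log\frac{\mu_i}{\mu_i-\mu_{i-1}}.\]
The first terms sum to at most $\log z$ over a find. The quantity subtracted is non-negative. For a move of type 1 it is at least $1$, because $\mu_{i-1}>\mu_{i+1}/2\ge\mu_i/2$. Since $\Phi_1\ge0$ at the end,
\begin{equation}\label{eq:N1}
N_1\le3m\log z.
\end{equation}

\noindent\emph{Moves of type 2.}
In such a move $v_i$ stops being branching and $v_{i+1}$ is branching already, so $\Phi_2$ drops by one. In a move of type 3 or 4, the vertex $v_i$ stops being branching and $v_{i+1}$ becomes branching, so $\Phi_2$ is unchanged. Any other move raises $\Phi_2$ by at most one. Therefore
\begin{equation}\label{eq:N2}
N_2\le n+N_0+N_1.
\end{equation}

\noindent\emph{Moves of type 3.}
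Consider a move of type 2, 3 or 4. After the find, $v_i$ has live degree one, so it is not flagged. Also, $v_{i-1}$ is now a child of $v_{i+1}$ and carries more than half of its weight. This child is branching, by Lemma~\ref{lem:step}(ii) and the condition $d_{i-2}\ge2$. Hence $v_{i+1}$ is not flagged either, and the move does not raise $\Phi_3$.

If the move has type 3, then $v_i$ was flagged before the find, because of its child $v_{i-1}$. In that case $\Phi_3$ drops by at least one. Moves of type 1 and moves that are not regular raise $\Phi_3$ by at most two. Therefore
\begin{equation}\label{eq:N3}
N_3\le n+2(N_0+N_1).
\end{equation}

\noindent\emph{Moves of type 4.}
A move of type 4 at $i$ is preceded in the same find by a move at $i-2$. Since $d_{i-1}\ge2$, that move is of neither type 3 nor type 4. Therefore
\begin{equation}\label{eq:N4}
N_4\le N_0+N_1+N_2.
\end{equation}

Together, \eqref{eq:N0}--\eqref{eq:N4} give $N_0+\cdots+N_4\le C(n+m+m\ln z)$. \qed

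\section{Heavy selections under random halving}\label{sec:upper}

\subsection{Proof of Lemma~\ref{lem:heavy}}

Let $H$ be the number of heavy selections of $w$ after the stopping time. All probabilities below are conditional on the past.

A heavy tail multiplies $\mu(w)$ by at most $1-1/b\le e^{-1/b}$, and $w$ can be selected only while $\mu(w)\ge1$. So $H>t$ implies that at most $b\ln n$ of the first $t$ heavy selections are tails. In particular, $H$ is at most the waiting time for $\lfloor b\ln n\rfloor+1$ tails, which gives $\E{H}\le2(b\ln n+1)$. Moreover, for $t\ge T:=\lceil4b\ln n\rceil$, Hoeffding's inequality yields
\[\p{H>t}\le\p{\mathrm{Bin}(t,1/2)\le t/4}\le e^{-t/8}.\]

For $t<T$ we use all selections of $w$, heavy or not. If $H>t$, then $w$ is live after each of its first $t$ selections. By \eqref{eq:walk} and the reflection principle,
\[\p{H>t}\le\p{\min_{u\le t}S_u>-d}=\p{-d<S_t\le d}\le\frac d{\sqrt{t+1}}.\]
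The last step holds because $(-d,d]$ contains $d$ integers of the parity of $t$, and each value of $S_t$ has probability at most $(t+1)^{-1/2}$. Summing over $t\ge0$ gives
\[\E{H}\le2d\sqrt T+9\le14\,d\sqrt{b\ln n}.\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:wake}}

A fresh vertex has exactly one live child. So the fresh vertices form disjoint maximal paths, which we call \emph{chains}. Let $\Gamma$ be the sum of $\log(1+\ell)$ over all chains, where $\ell$ is the number of vertices of the chain. Joining chains end to end does not increase $\Gamma$.

We first show that a find lowers $\Gamma$ by at least the number of vertices that it wakes. A fresh vertex is neither a target nor a root. Hence a find that meets a chain selects all of its vertices, and the chains that it does not meet remain intact. In a selected chain the vertices with tails die, and those with heads become consecutive. By Lemma~\ref{lem:step}(ii), only the lowest vertex of the chain can wake. If it does, then it had a head, and the number of vertices that stay fresh is
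\[\lceil\ell/2\rceil-1\le(\ell-1)/2.\]
In that case $\log(1+\ell)$ drops by at least one, and in any case it does not grow. This proves the claim. It remains to bound the total increase of $\Gamma$ caused by links.

A link creates at most one fresh vertex, the loser. This vertex is placed on top of a chain with some number $\ell\ge0$ of vertices, so $\Gamma$ grows by $\log\frac{\ell+2}{\ell+1}\le1$. Links between two live trees contribute at most $z\le m$ in total. The only other links that matter are those in which a live root loses to a dead one.

Follow the live trees through time. Cut their histories into \emph{runs} at each find in the tree and at each link between two live trees. There are at most $m+2z\le3m$ runs. Suppose that the root changes $r\ge1$ times during a run. Each new root comes from a dead tree, so it is unmarked and has exactly one live child. Thus, for $2\le j\le r$, the $j$th replaced root becomes fresh on top of a chain of at least $j-2$ vertices. The run raises $\Gamma$ by at most
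\[1+\sum_{j=2}^r\log\frac j{j-1}\le1+\log(1+r).\]
The numbers $r$ sum to at most $n$. By concavity, links raise $\Gamma$ by at most $4m+3m\log(1+n/(3m))$ in total. Since $\Gamma$ starts at zero and stays non-negative, the lemma follows. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

The cost of a find is at most two plus its number of selections. At a selection that is not heavy we have $\mu_i\ge b\mu_{i-1}$, so a find makes at most $\ln n/\ln b$ such selections. It remains to bound the expected total number of heavy selections.

Apply the first bound of Lemma~\ref{lem:heavy} to each live vertex at the time it loses its link. This gives $2n+2nb\ln n$.

For the other bound, recall that a tail kills a fresh vertex. So the expected number of selections of vertices that are fresh when selected is at most $2n$. Every other selection concerns a vertex of one of two kinds.
\begin{itemize}
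\item The vertex was live but not fresh when it lost its link. Then it is marked or has $d^*\ge2$. By Lemma~\ref{lem:start}, the sum of $d^*$ over these vertices is at most $z+4m\le5m$.
\item The vertex has woken. At that moment its live degree was $2$. By Lemma~\ref{lem:wake}, there are at most $Cm\ln(2+n/m)$ such vertices.
\end{itemize}
Apply the second bound of Lemma~\ref{lem:heavy} at the time of the link in the first case, and at the time of waking in the second. The expected number of heavy selections is then at most $2n+Cm\ln(2+n/m)\sqrt{b\ln n}$. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We mark all vertices, so that $d(v)=\deg(v)+1$. The plan is to show that few find paths contain a vertex of large degree, which forces most paths to be long. Say that a find \emph{uses} $w$ if $w$ is on its path and is not its target.

\begin{lemma}\label{lem:degree}
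Let $N\ge3$, $B\ge1$ and $w\in[N]$. In the execution of $\mathcal P(N,g)$, with probability at least
\[1-2^{1-B/(4g)}-e^{-B/(72\ln N)}-N^{-3},\]
the degree of $w$ never exceeds $B$, and at most $10B\ln N$ finds use $w$.
\end{lemma}

\begin{proof}
First consider the period during which $w$ is the root. It lasts for at most $1+Y$ stages, where $Y$ is the number of links that $w$ wins after stage $w$. Under naive linking $Y=0$. Under coin-flip linking $Y$ is at most the length of a streak of heads, as in \cite{E16}, so $\p{Y\ge r}\le2^{-r}$. Each stage has $g$ finds and gives the root at most $g+1\le2g$ children. Hence, except with probability $2^{1-B/(4g)}$, during this period the degree of $w$ is at most $B/2$ and at most $B/2$ finds use $w$.

Now consider the selections of $w$ after it loses its link. Put $V:=\lceil8B\ln N\rceil\le9B\ln N$. By the maximal form of Hoeffding's inequality,
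\begin{equation}\label{eq:max}
\p{\max_{t\le V}S_t\ge B/2}\le e^{-B^2/(8V)}\le e^{-B/(72\ln N)}.
\end{equation}

Let $\sigma$ be the current number of proper descendants of $w$. Condition on the past and on the event that the next find selects $w$. The target is then uniform among these $\sigma$ vertices, so the path contains a given child $c$ with probability $\mu(c)/\sigma$. With probability $1/2$ the selection is a tail, and $w$ loses the subtree of that child. If $\deg(w)\le B$, the Cauchy--Schwarz inequality shows that the expected decrease of $\sigma$ is
\[\frac12\sum_c\frac{\mu(c)^2}{\sigma}\ge\frac\sigma{2B}.\]
Let $\sigma_t$ be the value of $\sigma$ after the $t$th selection, if this selection occurs and the first $t$ selections all take place at degree at most $B$. Otherwise let $\sigma_t:=0$. The subtree of $w$ does not change between selections, so $\E{\sigma_t}\le N(1-1/(2B))^t$. In particular,
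\begin{equation}\label{eq:life}
\p{\sigma_V\ge1}\le N^{-3}.
\end{equation}

Suppose that none of the three exceptional events occurs. By \eqref{eq:walk}, the degree of $w$ is at most $B$ throughout its first $V$ selections. Since $\sigma_V=0$, there is no further selection. Thus at most $V+B/2\le10B\ln N$ finds use $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\delta\in(0,1)$ and put $B:=(g+\ln N)^{1+\delta}$. All estimates below are uniform in $g$.

Both $B/g$ and $B/\ln N$ are at least $(\ln N)^\delta$. By Lemma~\ref{lem:degree}, the expected number of vertices whose degree ever exceeds $B$ is $o(N/\ln^4N)$. Apply the lemma again, with $g\ln^3N$ in place of $B$, and take a union bound. With probability $1-o(1)$, no vertex is used by more than $10g\ln^4N$ finds. There are $gN$ finds in all, so the expected number of finds that use a vertex of degree greater than $B$ is $o(gN)$.

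Let $h:=\lfloor(1-\delta)\ln N/\ln B\rfloor$. In any rooted tree, consider the vertices of depth at most $h$ all of whose proper ancestors have degree at most $B$. There are at most $2B^h\le2N^{1-\delta}$ of them. The expected number of finds whose target is such a vertex is therefore at most
\[g\sum_{j=1}^N\frac{2N^{1-\delta}}j=o(gN).\]
Every remaining find has a target of depth greater than $h$. So the expected cost is at least
\[(1-o(1))\,gN(h+1)\ge(1-o(1))\,\frac{1-\delta}{1+\delta}\cdot\frac{gN\ln N}{\ln(g+\ln N)}.\]
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:few} and~\ref{thm:random} and Corollary~\ref{cor:few}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $Z$ be the set of targets. For either parity, a find of cost $k+1$ makes at least $(k-2)/2$ moves. The total cost is thus at most $3m$ plus twice the number of moves, and Proposition~\ref{prop:moves} applies.
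\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
The upper bound is Theorem~\ref{thm:few}. The lower bound is due to Tarjan and van Leeuwen \cite{TvL84}. We include a short example, which relies on a self-reproducing tree as in \cite{F72,TvL84}.

Naive links can build any rooted tree, and one find on a path of $n$ vertices costs $n$. So it suffices to exhibit a cost of order $m\ln n$ for $n\ge12$.

Let $U_0$ and $W_0$ be single vertices. For $j\ge1$, let $W_j$ be a root with the two subtrees $U_{j-1}$ and $W_{j-1}$, and let $U_j$ be a root with the single subtree $W_j$. By induction, $W_j$ has at most $3\cdot2^j-2$ vertices. Let $x_0$ be the vertex of $U_0$, and let $x_j\in U_j$ be the copy of $x_{j-1}$ in the subtree $U_{j-1}$ of $W_j$. Its depth is $2j$. Below, a tree \emph{contains} another if it has a copy of it as a subgraph with the same root.

We claim that if a tree contains $U_j$, then after a find at $x_j$ it contains $W_j$. This is clear for $j=0$. For $j\ge1$, the induction hypothesis shows that after the moves below $2j-1$, the subtree of $v_{2j-2}$ contains $W_{j-1}$. The move at $2j-1$ attaches this subtree to the root. The vertex $v_{2j-1}$ keeps its other copy of $W_{j-1}$, so its subtree contains $U_{j-1}$. This proves the claim.

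Take $j:=\lfloor\log(n/6)\rfloor$ and build $W_j$. Then repeat the following $\min\{m,\lfloor n/2\rfloor\}$ times: link the root below an unused singleton, and make a find at $x_j$ in the resulting copy of $U_j$. Each of these finds costs $2j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Write $\rho:=\rho(n,m)$ and $K:=m/n+\ln n$. All estimates are as $n\to\infty$, uniformly in $m$.

For the upper bound, let $Z$ be the set of targets if $m<n$, and let $Z:=[n]$ otherwise. The second choice places no restriction on an adaptive program. Fix $\delta\in(0,1)$ and apply Proposition~\ref{prop:upper} with $b:=K^{1-\delta}$. Then $m\ln n/\ln b=\rho/(1-\delta)$, so it suffices to show that the minimum in the proposition is $o(\rho+n)$.

If $m\ge n\ln n$, then $K\le2m/n$, and so
\[nb\ln n\le2\rho K^{-\delta}\ln K=o(\rho).\]
If $m<n\ln n$, then $K\le2\ln n$, and the second term of the minimum is at most
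\[m\ln(2+n/m)\,(2\ln n)^{1-\delta/2}.\]
For $m\ge n/\ln n$ this is $o(\rho)$, because $\rho\ge m\ln n/\ln(2\ln n)$. For $m<n/\ln n$ it is $o(n)$, because $m\ln(2+n/m)$ is increasing in $m$.

We turn to the lower bounds. Clearly $R(n,m)\ge m$. Link the vertices $2,\ldots,n$ one at a time with the tree of vertex $1$, as in $\mathcal P(n,g)$ but without finds. The depth of vertex $1$ is then $n-1$ under naive linking, and has mean $(n-1)/2$ under coin-flip linking. A find at this vertex shows that $R(n,m)\ge n/2$. If $m<n/\ln n$, then $\rho=o(n)$ and we are done.

Otherwise put $g:=\lceil m/n\rceil$ and $N:=\lfloor m/g\rfloor$. For large $n$ we have $n/\ln n\le N\le n$, and
\[gN=(1-o(1))m,\qquad \ln N=(1-o(1))\ln n,\qquad \ln(g+\ln N)\le(1+o(1))\ln K.\]
By Proposition~\ref{prop:lower}, the expected cost of $\mathcal P(N,g)$ is at least $(1-o(1))\rho$. Its targets are independent of all coin tosses, so some fixed choice of targets has at least this expected cost. Appending $m-gN$ arbitrary finds completes the proof.
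\end{proof}

\end{document}
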